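# The linkage principle for algebraic supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the blocks in the category of finite dimensional representations of an arbitrary connected affine algebraic supergroup over $\mathbb C$. Linkage is generated by linkage in the classical quasi-simple ideals and by an explicit lattice, read off from a generic coadjoint stabiliser. No assumption is made on the even part or on the radical. As applications, we characterise the supergroups with finitely many blocks and describe the blocks of the semisimple supergroups without classical minimal ideals.

## 1. Introduction

In [Co], Coulembier used the periplectic Brauer algebra to prove that the supergroup $P(m)$ has exactly $m+1$ blocks. This completed work of Chen [Che] and was obtained independently in [B+]. The basic classical and queer cases were already known, see [Br, Ge, GS, Mar], so the block problem was then solved for the classical Lie superalgebras.

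For Lie algebras, the theorems of Levi and Lie make it easy to pass from simple algebras to arbitrary ones. Both theorems fail for Lie superalgebras, and a semisimple Lie superalgebra need not be a sum of simple ones. Beyond the classical list, blocks have therefore been studied one family at a time. We treat all supergroups at once.

Let $G$ be a connected affine algebraic supergroup over $\mathbb C$, with Lie superalgebra $\mathfrak g$ and maximal torus $T$. Let $X$ be the character group of $T$ and $\Phi$ the set of non-zero weights of $\mathfrak g$. Fix a total order on $X$ compatible with addition. Up to parity, a simple module $L(\lambda)$ is determined by its highest weight $\lambda$, see [PS]. We write $X^+$ for the set of highest weights and $B_G(\lambda)\subset X^+$ for the block of $\lambda$. Our answer has three ingredients.

- A *component* is a perfect ideal $\mathfrak c\subset\mathfrak g$ such that $\mathfrak c/\mathfrak z(\mathfrak c)$ is a classical simple Lie superalgebra with non-zero odd part. Its *roots* are the non-zero weights of that quotient. Let $G_{\mathfrak c}$ be the connected subgroup with Lie superalgebra $\mathfrak c+\mathfrak t$, modulo its largest normal unipotent subgroup. Set $B_{\mathfrak c}:=B_{G_{\mathfrak c}}$.

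- A *small ideal* is a perfect ideal $\mathfrak c$ such that $\mathfrak c/\mathfrak z(\mathfrak c)\cong\mathfrak{sl}_2\otimes\Lambda(1)$ is a simple $\mathfrak g$-module. Here $\Lambda(k)$ is the Grassmann algebra on $k$ generators. The quotient has even weights $0,\pm\alpha$ and odd weights $\delta,\delta\pm\alpha$. We call $\mathfrak c$ *$\lambda$-even* if $\langle\lambda,\alpha^\vee\rangle$ is even.

- Extend $\xi\in\mathfrak t^*$ to $\mathfrak g$ by zero on $\mathfrak g_{\bar1}$, on the non-zero weight spaces and on the nilpotent elements of $\mathfrak g_{\bar0}^T$. Its *stabiliser* is $\mathfrak g^\xi:=\{x\mid\xi([x,\mathfrak g])=0\}$.

For $\lambda\in X^+$, take a Zariski generic $\xi\in\lambda+\mathbb C\Phi$. Let $\Gamma_\lambda\subset X$ be the lattice generated by the weights of $\mathfrak g^\xi$ which are not roots of components, and by the weights $\delta$ of the $\lambda$-even small ideals. Set
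$$S_G(\lambda):=\lambda+\Gamma_\lambda+\sum_{\text{components }\mathfrak c}\big(B_{\mathfrak c}(\lambda)-\lambda\big).$$

**Theorem 1 (Linkage principle).** *For every $G$ and every $\lambda\in X^+$, we have*
$$B_G(\lambda)=X^+\cap S_G(\lambda).$$
*In particular, if $\mathfrak g$ has no components, then $L(\lambda)$ and $L(\mu)$ are in the same block if and only if $\mu-\lambda\in\Gamma_\lambda$.*

The lattice $\Gamma_\lambda$ is computed by linear algebra in $\mathfrak g$. The sets $B_{\mathfrak c}$ are the blocks of classical supergroups, which we take as input and do not redetermine. Besides the familiar forms, $G_{\mathfrak c}$ can involve the sporadic central extensions of $\mathfrak{spe}(4)$ and $\mathfrak{psl}(2|2)$ studied in [Se3, MM].

Among classical supergroups, only the periplectic ones have finitely many blocks. The next result identifies the general mechanism.

**Theorem 2 (Finiteness).** *The supergroup $G$ has finitely many blocks if and only if, for generic $\xi\in\mathfrak t^*$, the weights of $\mathfrak g^\xi$ span $\mathfrak t^*$.*

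**Theorem 3 (Semisimple supergroups).** *Assume that $\mathfrak g$ is semisimple and that no minimal ideal is a simple Lie algebra, a classical simple Lie superalgebra or $\mathfrak{sl}_2\otimes\Lambda(1)$. Then the blocks of $G$ are labelled by $X/\mathbb Z\Phi$.*

Theorem 3 covers all four Cartan series. For $W(n)$ it is due to Shomron [Sho]. For a semisimple extension of $\mathfrak s\otimes\Lambda(1)$, with $\mathfrak s$ a simple Lie algebra, it is due to Cheng and Coulembier [CC]. Related block decompositions are those of Duan, Shu and Yao [DSY] for a parabolic category $\mathcal O$ of the graded Cartan series, and of Calixto and Macedo [CM] for classical map superalgebras. The structure and representations of supergroups with reductive even part were studied by Serganova in [Se2].

Our strategy follows the Fong–Reynolds reduction for finite groups, and uses induction from stabilisers as in [Sc, Ch]. The main difficulty comes from minimal ideals of Cartan type or of the form $\mathfrak s\otimes\Lambda(k)$. For these we have to compare $G$ with a subgroup which is not normal, and some extensions over that subgroup split after induction.

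Section 2 collects the results we use. Section 3 develops Clifford theory for blocks, and Section 4 compares the sets $S_G(\lambda)$ for different supergroups. Section 5 treats the non-classical minimal ideals. We prove Theorem 1 in Section 6. Section 7 contains the proofs of Theorems 2 and 3 and some examples.

## 2. Preliminaries

### 2.1. Supergroups and modules

**2.1.1.** Modules are rational and, apart from injective hulls $I(L)$, finite dimensional. We do not distinguish a module from its parity shift. We write $[E]$ for the class of $E$ in the Grothendieck group, and "factor" for composition factor. *Linkage* is the equivalence relation generated by non-split extensions. Equivalently, it is generated by relating $L$ to the factors of $I(L)$.

**2.1.2.** We use the following standard facts, see [Mas, Zu]. For a closed normal subgroup $K$, the quotient $G/K$ is affine algebraic. Its modules are subquotients of sums of tensor products of any faithful module and its dual. Restriction to $K$ preserves injective modules.

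The last statement also holds for a subgroup $H\supset G_{\bar0}$, since restriction then has the exact left adjoint $\operatorname{Ind}=U(\mathfrak g)\otimes_{U(\mathfrak h)}-$. Every subalgebra containing $\mathfrak t$ is algebraic. Every $\xi\in\mathfrak t^*$ vanishes on the Lie superalgebra of a $T$-stable unipotent subgroup.

### 2.2. Simple and semisimple Lie superalgebras

**2.2.1.** Let $\mathfrak g$ be semisimple, meaning that it has no non-zero abelian ideals. By [Ka, Ch], every minimal ideal has the form $\mathfrak s\otimes\Lambda(k)$, with $\mathfrak s$ simple and $k\ge0$. The algebra $\mathfrak g$ acts on it through $(\operatorname{Der}\mathfrak s\otimes\Lambda(k))\rtimes W(k)$. For each generator $\theta_i$ of $\Lambda(k)$, there is an odd $D_i\in\mathfrak g$ whose image in $W(k)$ has constant term $\partial/\partial\theta_i$.

**2.2.2.** For classical $\mathfrak s$ we have $\operatorname{Der}\mathfrak s=\mathfrak s\rtimes\mathfrak o$, see [Ka, §5.1]. Here $\mathfrak o$ is an odd line for $\mathfrak{psq}(n)$, an even line spanned by a grading derivation for $\mathfrak{psl}(n|n)$ and $\mathfrak{spe}(n)$ with $n\ge3$, and $\mathfrak{sl}_2$ for $\mathfrak{psl}(2|2)$. Otherwise $\mathfrak o=0$. In all cases $\mathfrak o$ centralises $\mathfrak s_{\bar0}$.

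**2.2.3.** The algebras of Cartan type are $W(n)$ with $n\ge3$, $S(n)$ and $\tilde S(n)$ with $n\ge4$, and $H(n)$ with $n\ge5$. Each has a standard filtration $\mathfrak s=\mathfrak s^{-1}\supset\mathfrak s^0\supset\cdots$, whose $j$th section has parity $j$. The filtration is preserved by all even derivations, and by the odd ones up to inner derivations [Ka]. The derived algebra of $\mathfrak s^0/\mathfrak s^1$ is $\mathfrak{sl}_n$ or $\mathfrak{so}_n$.

Only $H(n)$ has a non-trivial central extension, namely the derived algebra of the Poisson superalgebra [FL]. The subalgebras $\mathfrak s^j$ with $j\ge1$ lift to it in the evident way.

Finally, induce a simple $\operatorname{gr}_0\mathfrak s$-module from $\operatorname{gr}_{\ge0}\mathfrak s$ to $\operatorname{gr}\mathfrak s$. By [BL, Sha, Se1], the result is simple if the highest weight is sufficiently far from all walls. Since $\operatorname{gr}_1\mathfrak s$ generates $\operatorname{gr}_{>0}\mathfrak s$, its $\operatorname{gr}_1\mathfrak s$-invariants then form exactly the inducing module.

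## 3. Clifford theory for blocks

### 3.1. Normal subgroups

**Lemma 3.1.1.** *Let $H\subset G$ be a closed subgroup such that $(\mathfrak g/\mathfrak h)\otimes-$ preserves each block of $H$. Then each block of $G$ restricts into one block of $H$.*

*Proof.* Let $E'$ be an $H$-block summand of a $G$-module $E$. The action map $(\mathfrak g/\mathfrak h)\otimes E'\to E/E'$ is $H$-linear, hence zero. So $E'$ is a $G$-submodule. Apply this to simple modules and to non-split extensions. ∎

The lemma applies to a normal subgroup $K$, since $K$ acts trivially on $\mathfrak g/\mathfrak k$. The same action map shows that all $K$-factors of a simple $G$-module are isomorphic. This holds likewise for ideals of $\mathfrak g$.

For a module $E\neq0$, define *$E$-equivalence* as the equivalence relation generated by linkage and by relating $L$ to the factors of $E\otimes L$.

**Proposition 3.1.2.** *Let $K$ be the kernel of $E$. Two simple modules are $E$-equivalent if and only if they restrict into the same block of $K$.*

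*Proof.* One implication follows from Lemma 3.1.1.

The $E$-equivalence classes decompose the module category into summands stable under $E\otimes-$. By adjunction they are stable under $E^*\otimes-$, and hence under tensoring with any $G/K$-module.

If $L$ and $L'$ have the same $K$-factor, then $D=\operatorname{Hom}_K(L,I(L'))$ is non-zero. This is a $G/K$-module, and the evaluation $D\otimes L\to I(L')$ is non-zero. So $L$ and $L'$ are $E$-equivalent. The classes therefore partition the set of simple $K$-modules. As $I(L)$ is injective over $K$, each part is closed under taking factors of injective hulls. It is thus a union of blocks. ∎

**Corollary 3.1.3.** *Let $\Delta$ be the lattice generated by the weights of $E$. The subgroup $KT$ is connected, and $L(\lambda)$ and $L(\mu)$ are $E$-equivalent if and only if $\mu\in B_{KT}(\lambda)+\Delta$.*

*Proof.* The finite normal subgroup $K/K^\circ$ of $G/K^\circ$ lies in every maximal torus, so $KT=K^\circ T$. The simple $KT$-module with highest weight $\lambda$ is a factor of $L(\lambda)$, and $E$ restricts to a sum of characters of $KT$. Now apply Proposition 3.1.2 to both $G$ and $KT$. ∎

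### 3.2. Modules which extend

The next lemma is modelled on the filtrations in [ACS].

**Lemma 3.2.1.** *Let $N\subset G$ be normal and let $b$ be a block of $N$. Assume that each simple $F\in b$ satisfies $\operatorname{End}_N F=\mathbb C$ and has been extended to $G$. The simple $G$-modules over $b$ are the $F\otimes V$, with $V$ a simple $G/N$-module. Their linkage is generated by*

1. *$F\otimes V\sim F\otimes V'$, for $V$ and $V'$ linked;*
2. *$F\otimes V\sim F'\otimes V'$, for $V'$ a factor of $\operatorname{Ext}^1_N(F',F)\otimes V$.*

*Proof.* The $N$-socle of a $G$-module $E$ over $b$ is the $G$-module $\bigoplus_F F\otimes\operatorname{Hom}_N(F,E)$. This gives the first claim. It also shows that $I=I(F\otimes V)$ has $N$-socle $F\otimes I(V)$. As $I$ is injective over $N$,
$$\operatorname{Hom}_N\big(F',I/(F\otimes I(V))\big)\cong\operatorname{Ext}^1_N(F',F)\otimes I(V).$$
So (1) and (2) are instances of linkage. By the Hochschild–Serre sequence, every non-split extension of simple modules is an instance of (1) or (2). ∎

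### 3.3. Induction in odd directions

Let $H\supset G_{\bar0}$ be a closed subgroup with a normal unipotent subgroup $M$. Set $\bar H=H/M$ and $P=\mathfrak g/\mathfrak h$. The functor $\operatorname{Ind}$ raises highest weights by the sum $\sigma$ of the positive weights of $P$.

For a block $B$ of $G$, let $\mathcal Y(B)$ be the set of factors of the $\bar H$-modules $L^M$, with $L\in B$ simple. Every simple $\bar H$-module $Y$ is a submodule of some $L^M$: take for $L$ a simple quotient of $\operatorname{Ind}Y$.

**Lemma 3.3.1.** *For simple $L\in B$, the set $\mathcal Y(B)$ contains the factors of $H^1(M,L)$. It also contains the factors of $I_{\bar H}(Y)$, for every simple $Y\subset L^M$.*

*Proof.* The module $I=I(L)$ is injective over $H$ and over $M$. So $H^1(M,L)$ is a quotient of $(I/L)^M$, and $I^M$ contains $I_{\bar H}(Y)$. The claim follows from left exactness of $(-)^M$. ∎

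**Corollary 3.3.2.** *Restrict to modules on which a given central diagonalisable subgroup acts by a given character. Assume that $(\operatorname{Ind}Y)^M=Y$ for all simple $\bar H$-modules $Y$. Then $\operatorname{Ind}$ is a bijection on simple modules. Linkage for $G$ corresponds to the relation generated by linkage for $\bar H$ and by relating $Y$ to the factors of $H^1(M,\operatorname{Ind}Y)$.*

*Proof.* The bijection holds because every non-zero module has non-zero $M$-invariants. The stated relation implies linkage by Lemma 3.3.1. For the converse, apply the Hochschild–Serre sequence to
$$\operatorname{Ext}^1_G(\operatorname{Ind}Y',\operatorname{Ind}Y)=\operatorname{Ext}^1_H(Y',\operatorname{Ind}Y).\qquad∎$$

**3.3.3.** Assume now that $\mathfrak m=\mathfrak m^1\supset\mathfrak m^2\supset\cdots$ is a finite $H$-stable filtration. We require $[\mathfrak m^i,\mathfrak m^j]\subset\mathfrak m^{i+j}$ and $[\mathfrak g,\mathfrak m^j]\subset\mathfrak m^{j-1}$, where $\mathfrak m^0=\mathfrak h$. Set $E_j=(\mathfrak m^j/\mathfrak m^{j+1})^*$ and assume that $E_1$ is purely odd. Using ordinary symmetric and exterior powers, define
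$$A_1=[E_1]-[P],\qquad A_2=[E_2]+[E_1\otimes P]-[S^2E_1]-[\Lambda^2P].$$

The space $\mathfrak m^1/\mathfrak m^2$ acts with degree $-1$ on $\operatorname{gr}\operatorname{Ind}Y=\Lambda P\otimes Y$. We call a simple $\bar H$-module $Y$ *regular* if this action has no non-zero invariants in positive degree. Then $(\operatorname{Ind}Y)^M=Y$, so $\operatorname{Ind}Y$ is simple.

**Lemma 3.3.4.** *Let $Y$ be regular, with $\operatorname{Ind}Y\in B$. Then $\mathcal Y(B)$ contains every simple module with positive coefficient in $A_1[Y]$ or in $A_2[Y]$.*

*Proof.* Let $C$ be the standard complex computing $H^\bullet(\mathfrak m,\operatorname{Ind}Y)$. Give it the increasing filtration $C_{\le d}$ in which $P$ has degree $1$ and $E_j$ has degree $j$. The sections in degrees $1$ and $2$ are
$$P\otimes Y\to E_1\otimes Y,\qquad \Lambda^2P\otimes Y\to(E_2\oplus E_1\otimes P)\otimes Y\to S^2E_1\otimes Y.$$

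By regularity, $H^0(\operatorname{gr}_dC)=0$ for $d>0$. Hence $H^1(C_{\le2})$ embeds in $H^1(C)$. As $H^2(C_{\le1})=0$, the module $H^1(C_{\le2})$ is an extension of $H^1(\operatorname{gr}_2C)$ by $H^1(\operatorname{gr}_1C)$. Euler characteristics give $[H^1(\operatorname{gr}_dC)]\ge A_d[Y]$ for $d=1,2$. Now use Lemma 3.3.1. ∎

## 4. The sets $S_G(\lambda)$

### 4.1. Special ideals and thin modules

**4.1.1.** Fix $\lambda$. We call components and $\lambda$-even small ideals *special*. A special ideal $\mathfrak c$ lies in $\mathfrak g_{\bar1}+[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$. It is generated, as an ideal of itself, by a maximal semisimple subalgebra of $\mathfrak c_{\bar0}$.

Moreover, $\mathfrak c$ commutes with every ideal $\mathfrak a\not\supset\mathfrak c$. Indeed, $\mathfrak a\cap\mathfrak c$ is central in $\mathfrak c$, and $\mathfrak c$ is perfect.

**4.1.2.** Let $\mathfrak c$ be a perfect ideal such that $\mathfrak c/\mathfrak z(\mathfrak c)\cong\mathfrak{sl}_2\otimes\Lambda(1)$ is *not* a simple $\mathfrak g$-module. We claim that its weight $\delta$ lies in $\Gamma_\lambda$.

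If $\delta\ne0$, then $\mathfrak g_{-\delta}$ centralises $\mathfrak{sl}_2$. It therefore maps the odd copy of the adjoint module in $\mathfrak c$ to the even copy. By non-simplicity this map is zero. So $\delta$ is a weight of every $\mathfrak g^\xi$.

**4.1.3.** Call a $G$-module *thin* if $\mathfrak g_{\bar1}$ acts trivially on all its factors. The weights of such a factor are congruent modulo $\mathbb Z\Phi$, and their sum is a character of $G$. Hence the weights of a thin module lie in the complex span of $\Phi$ and the characters of $G$. Note that $\mathfrak g^\xi$ does not change when a linear combination of characters of $G$ is added to $\xi$.

### 4.2. Passing to subquotients

Let $H\supset T$ be a closed connected subgroup with a normal unipotent subgroup $M$, and set $\bar H=H/M$.

**Lemma 4.2.1.** *Assume that the $H$-module $D=(\mathfrak g/\mathfrak h)\oplus\mathfrak m$ is thin, and that every special ideal lies in $\mathfrak h$ and commutes with $\mathfrak m$. Let $\sigma$ be a linear combination of weights of $D$ such that $\lambda-\sigma$ is a highest weight for $\bar H$. Let $\Delta\subset X$ be a subgroup such that $\mathfrak g^\xi$ and $\bar{\mathfrak h}^\xi$ have the same weights outside $\Delta$, for generic $\xi\in\lambda+\mathbb C\Phi$. Then*
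$$S_G(\lambda)+\Delta=\sigma+S_{\bar H}(\lambda-\sigma)+\Delta.$$

*Proof.* By 4.1.3, a generic $\xi\in\lambda+\mathbb C\Phi$ can also be used to compute the lattice $\Gamma_{\lambda-\sigma}$ of $\bar H$. It remains to compare special ideals.

A special ideal $\mathfrak c\subset\mathfrak g$ acts trivially on $D$, so $\sigma$ vanishes on $\mathfrak c\cap\mathfrak t$. Its image $\bar{\mathfrak c}\subset\bar{\mathfrak h}$ is a quotient by a central ideal. If $\mathfrak c$ is a component, then so is $\bar{\mathfrak c}$, with the same group $G_{\mathfrak c}$, and the two make the same contribution. If $\mathfrak c$ is small, then $\delta\in\Gamma_{\lambda-\sigma}$, by definition or by 4.1.2.

Conversely, let $\bar{\mathfrak c}\subset\bar{\mathfrak h}$ be special. Lift a maximal semisimple subalgebra of $\bar{\mathfrak c}_{\bar0}$ to $\mathfrak r\subset\mathfrak h$. As $D$ is thin, $\mathfrak r$ acts trivially on $D$. Let $\mathfrak c$ be the subalgebra generated by $[\mathfrak r,\mathfrak g]$. It is a perfect ideal of $\mathfrak g$, because $\mathfrak g=[\mathfrak r,\mathfrak g]\oplus\mathfrak g^{\mathfrak r}$. It lies in $\mathfrak h$ and maps onto $\bar{\mathfrak c}$. The kernel is centralised by $\mathfrak r$, hence by $\mathfrak c$. So $\mathfrak c$ is a special ideal with image $\bar{\mathfrak c}$. ∎

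**4.2.2.** Suppose that $\mathfrak h$ is the orthogonal of $\mathfrak m$ for the form $\xi([\cdot,\cdot])$. Then $\mathfrak h^\perp=\mathfrak m+\mathfrak g^\xi$, so there is an exact sequence
$$0\to\mathfrak m\cap\mathfrak g^\xi\to\mathfrak g^\xi\to\bar{\mathfrak h}^\xi\to0.\tag{4.1}$$

## 5. Non-classical minimal ideals

Let $Z$ be the largest central torus of $G$. In this section we assume that $\dim Z\le1$, that $\mathfrak g/\mathfrak z$ is semisimple and that $G$ has no non-trivial unipotent quotient. Let $\mathfrak n/\mathfrak z\cong\mathfrak s\otimes\Lambda(k)$ be a minimal ideal of $\mathfrak g/\mathfrak z$.

**Proposition 5.0.1.** *Assume that $k\ge1$ or that $\mathfrak s$ is of Cartan type. If Theorem 1 holds in all dimensions below $\dim\mathfrak g$, then it holds for $G$.*

We call $\lambda$ *exceptional* if $(\mathfrak s,k)=(\mathfrak{sl}_2,1)$ and $\langle\lambda,\alpha^\vee\rangle$ is odd. This depends only on the block, since $\alpha^\vee(-1)$ is then central in $G$.

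### 5.1. The subgroup $H$

Let $J$ be the maximal ideal of $\Lambda(k)$.

**Lemma 5.1.1.** *If $k\ge1$, then $\mathfrak n=\mathfrak z\oplus[\mathfrak n,\mathfrak n]$.*

*Proof.* We use repeatedly that $\mathfrak z\cap[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]=0$. Let $\mathfrak j$ and $\mathfrak a$ be the preimages in $\mathfrak n$ of $\mathfrak s\otimes J$ and $\mathfrak s\otimes J^k$. Brackets in $\mathfrak n$ depend only on images modulo $\mathfrak z$.

The bracket $\mathfrak j\times\mathfrak a\to\mathfrak z$ vanishes on $[\mathfrak j,\mathfrak j]$. It is therefore given by $\mathfrak s$-invariant pairings between the simple modules $\mathfrak s\otimes\theta_i$ and $\mathfrak s\otimes J^k$. These pairings vanish on even elements. We claim that they are zero.

- If $\mathfrak s_{\bar1}\ne0$, each pairing is degenerate and hence zero.
- Let $\mathfrak s_{\bar1}=0$ and $k\ge2$. Take $x\in\mathfrak s$, an odd $a\in\mathfrak a$ and $j\neq i$. Applying $D_j$ to $[x\otimes\theta_j\theta_i,a]=0$ gives $[x\otimes\theta_i,a]=\pm[x\otimes\theta_j\theta_i,D_ja]$. This is a commutator of even elements which lies in $\mathfrak z$, so it vanishes.
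- Let $\mathfrak s_{\bar1}=0$ and $k=1$. A non-zero pairing would force $\theta_1$ to have weight zero. The image of $\mathfrak g$ in $W(1)$ would then give a non-trivial unipotent quotient of $G$.

Now let $x\in\mathfrak s$ and $a\in\mathfrak a$ be odd. Applying $D_1$ to $[x\otimes\theta_1,a]=0$ gives $[x,a]=\pm[x\otimes\theta_1,D_1a]$, again a commutator of even elements. Hence $\mathfrak a'=[\mathfrak n,\mathfrak a]$ is a complement of $\mathfrak z$ in $\mathfrak a$.

The normaliser of $\mathfrak j$ preserves $\mathfrak a'$ and has codimension $0|k$. So the ideal generated by $\mathfrak a'$ has dimension at most $2^k\dim\mathfrak s$. By minimality it maps onto $\mathfrak n/\mathfrak z$, and it is therefore a complement of $\mathfrak z$. ∎

**5.1.2.** For $j\ge1$, define $\mathfrak m^j\subset[\mathfrak n,\mathfrak n]$ as $\mathfrak s\otimes J^j$ if $k\ge1$, and as $\mathfrak s^j$ if $k=0$. Let $H$ be the normaliser of $\mathfrak m=\mathfrak m^1$. It is a proper subgroup containing $G_{\bar0}$.

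The even part of $\mathfrak m$ is a solvable ideal of $\mathfrak g_{\bar0}$ contained in $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$. For $k\geq1$ and $\mathfrak s_{\bar1}\neq0$, this uses $\mathfrak s_{\bar0}=[\mathfrak s_{\bar1},\mathfrak s_{\bar1}]$. So $\mathfrak m$ is the Lie superalgebra of a unipotent subgroup $M$, and we are in the setting of 3.3.3.

By Corollary 3.3.2 applied to $H$ itself, linkage for $H$ is $E_1$-equivalence for $\bar H$. The map $x\mapsto\operatorname{ad}[x,\cdot]$ embeds $P$ in $\operatorname{Hom}(E_1^*,\operatorname{End}E_1^*)$. So $P$ is trivial on the kernel of $E_1$, and $P\otimes-$ preserves the blocks of $H$ by Proposition 3.1.2. By Lemma 3.1.1, each block of $G$ restricts into one block of $H$.

**5.1.3.** Let $\Delta$ be the lattice generated by the weights of $\mathfrak n$. It contains the weights of $P$, so $\mathfrak g^\xi$ and $\mathfrak h^\xi$ have the same weights outside $\Delta$. As $\mathfrak m\subset\mathfrak h^\xi$, the lattice $\Gamma_\lambda$ of $H$ contains $\Delta$. We claim the same for $G$, unless $\lambda$ is exceptional.

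We have $\mathfrak m^2\subset\mathfrak g^\xi$, and $\mathfrak m/\mathfrak m^2$ pairs only with $P$. So $\Gamma_\lambda$ contains the weights of $E_2$ and the weights with positive multiplicity in $A_1$.

If $k\ge1$, then $E_j=\mathfrak s^*\otimes\Lambda^jP$ and $A_1=([\mathfrak s^*]-1)[P]$. The weights of $A_1$ generate $\Delta$ if $\mathfrak s$ has rank at least two or is $\mathfrak{osp}(1|2)$. For $\mathfrak s=\mathfrak{sl}_2$, they do so together with the weights of $E_2$ if $k\ge2$, and together with $\delta$ if $k=1$.

If $k=0$, the weights of $P$ generate $\Delta$ and have multiplicity one in $P$, for the standard torus of $\operatorname{gr}\mathfrak s$. Their multiplicity in $E_1$ is at least $n-1$ for $W(n)$, at least $n-2$ for $S(n)$ and $\tilde S(n)$, and at least $\lfloor n/2\rfloor-1$ for $H(n)$. This proves the claim except for $H(5)$. There, with $d$ the weight of the grading (possibly zero), $A_1$ has weights $\pm\epsilon_1\pm\epsilon_2-d$ and $-d$, while $\pm\epsilon_i-2d$ are weights of $E_2$. These generate $\Delta$.

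Lemma 4.2.1, with trivial $M$, now gives $S_G(\lambda)=S_H(\lambda)$ for non-exceptional $\lambda$. For such $\lambda$, Proposition 5.0.1 thus follows from the statement

$(\ast)$ *distinct non-exceptional blocks of $G$ restrict into distinct blocks of $H$.*

### 5.2. Proof of $(\ast)$ for $k\ge1$

**5.2.1.** The algebra $\mathfrak s$ is an ideal of $\bar{\mathfrak h}$. All $\mathfrak s$-factors of a simple $\bar H$-module $Y$ are thus isomorphic to one module $F$, the *type* of $Y$.

On $\Lambda P\otimes Y$, the element $x\otimes\theta_i$ acts as contraction with $\theta_i$ times $x$. So $Y$ is regular if $F$ is non-trivial. Consequently, a simple $G$-module $L$ is either induced from a module of non-trivial type or annihilated by $[\mathfrak n,\mathfrak n]$. In the second case $H^1(M,L)=E_1\otimes L$.

A module of non-trivial type therefore lies in exactly one $\mathcal Y(B)$. If $Y\in\mathcal Y(B)$ has trivial type, then $\mathcal Y(B)$ contains the factors of $E_1\otimes Y$, which have non-trivial type. So the sets $\mathcal Y(B)$ partition the simple $\bar H$-modules. Denote the corresponding equivalence relation by $\sim$.

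By Lemma 3.3.1, linkage for $\bar H$ implies $\sim$. To prove $(\ast)$, it remains to show that every factor of $E_1\otimes Y$ is equivalent to $Y$. By Lemma 3.3.4 and the previous paragraph, this can only fail for factors of $P\otimes Y$. Call $F$ *good* if, for each $Y$ of type $F$, all factors of $P\otimes Y$ are equivalent to $Y$.

**Lemma 5.2.2.** *If $\mathfrak s^*\otimes F$ has a good factor $F'$, then $F$ is good.*

*Proof.* We may assume $F'\not\cong F$. Let $Y$ have type $F$ and let $Y_1$ be a factor of $P\otimes Y$. Choose a factor $Y'$ of $\mathfrak s^*\otimes Y_1$ of type $F'$.

Then $Y'$ is a factor of $E_1\otimes Y$ but not of $P\otimes Y$, so $Y'\sim Y$. For the same reason, the factors of $P\otimes Y'$ are equivalent to $Y_1$. As $F'$ is good, they are also equivalent to $Y'$. ∎

**Lemma 5.2.3.** *Every type which occurs in a non-exceptional block is good.*

*Proof.* By Lemma 5.2.2, it suffices to find a good factor in some $(\mathfrak s^*)^{\otimes r}\otimes F$.

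*Case 1: $\mathfrak s$ has rank at least two.* Let $\tilde{\mathfrak t}$ be a maximal torus of $\operatorname{Der}\mathfrak s$ containing the image of $\mathfrak t$, and let $\mathfrak t_{\mathfrak s}=\tilde{\mathfrak t}\cap\mathfrak s$. Simple $\mathfrak s$-modules extend to weight modules $F(\nu)$ over $\mathfrak s+\tilde{\mathfrak t}$. Write $\chi_\mu$ for the Weyl characters of the reductive part of $\mathfrak s_{\bar0}+\tilde{\mathfrak t}$.

Each $F(\nu)$ is a quotient of $\Lambda\mathfrak s_{\bar1}$ tensored with a simple module of the even part. So
$$\operatorname{ch}F(\nu)=\sum_\eta c_\eta(\nu)\chi_{\nu+\eta},$$
with $\eta$ in a fixed finite set. Away from the walls, the $c_\eta(\nu)$ are fixed linear combinations of finitely many of the numbers $\dim F(\nu)_{\nu+\eta}$. These are ranks of Shapovalov matrices with entries polynomial in $\nu$. For $\mathfrak{psq}(n)$ one works over the generically semisimple Clifford algebra and divides by a constant. Hence the $c_\eta$ are constant outside a hypersurface, as also follows from the generic character formula of [PS].

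Subtracting simple characters in decreasing order of highest weight, we find, for $\nu|_{\mathfrak t_{\mathfrak s}}$ outside a larger hypersurface,
$$[\mathfrak s^*\otimes F(\nu)]=\sum_\gamma\dim(\mathfrak s^*_\gamma)\,[F(\nu+\gamma)].\tag{5.1}$$
Such an $F(\nu)$ occurs in some $(\mathfrak s^*)^{\otimes r}\otimes F$. Indeed, the reductive part of $\mathfrak s_{\bar0}$ acts faithfully on $\mathfrak s^*$, so its highest weights in these modules are Zariski dense in $\mathfrak t_{\mathfrak s}^*$.

Let $Y$ have type $F(\nu)$. By (5.1), the factors of $\mathfrak s^*\otimes Y$ of that type have total character $\operatorname{ch}Y\cdot\sum_\gamma\dim(\mathfrak s^*_\gamma)e^\gamma$. Here the sum is over those $\gamma$ which vanish on $\mathfrak t_{\mathfrak s}$. Such a $\gamma$ is zero unless $\mathfrak s=H(n)$, in which case it is a multiple of the grading character of $\bar{\mathfrak h}$. Linear independence of simple characters gives $[\mathfrak s^*\otimes Y:Y]\ge2$. So $A_1[Y]\ge[P\otimes Y]$, and $F(\nu)$ is good.

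In the remaining cases $\mathfrak s$ is a direct factor of $\bar{\mathfrak h}$. We write $Y=F_j\otimes V$, with $j\in\mathbb N$ the highest weight. We let $V_1$ denote a factor of $P\otimes V$, and $V_2$ a factor of $P\otimes V_1$.

*Case 2: $\mathfrak s=\mathfrak{osp}(1|2)$.* For $j\ge2$ we have $\mathfrak s^*\otimes F_j=F_{j-2}\oplus F_{j-1}\oplus\dots\oplus F_{j+2}$. Hence
$$F_j\otimes V\sim F_{j+1}\otimes V_1\sim F_{j+2}\otimes V_2\sim F_j\otimes V_1,$$
so $F_j$ is good.

*Case 3: $\mathfrak s=\mathfrak{sl}_2$ and $k\ge2$.* For $j\ge4$, the part of type $F_{j+2}$ in $A_2[Y]$ is $[F_{j+2}\otimes\Lambda^2P\otimes V]$. So $F_j\otimes V\sim F_{j+2}\otimes V_2\sim F_j\otimes V_1$ for at least one pair $(V_1,V_2)$. All the modules $F_j\otimes V_1$ are equivalent to $F_{j+2}\otimes V$, so $F_j$ is good.

*Case 4: $\mathfrak s=\mathfrak{sl}_2$ and $k=1$.* Only even $j$ are relevant, and $\dim P=1$. For $Y=F_2\otimes V$,
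$$A_2[Y]=([F_2]-[F_4]-[F_0])\,[F_2]\,[P^{\otimes2}\otimes V]=([F_0]-[F_2]-[F_6])\,[P^{\otimes2}\otimes V].$$
Together with $A_1$, this gives $F_0\otimes P\otimes V\sim Y\sim F_0\otimes P^{\otimes2}\otimes V$. So $F_0$ is good. ∎

### 5.3. Proof of $(\ast)$ for Cartan type

The derived algebra $\mathfrak r$ of $\mathfrak s^0/\mathfrak s^1$ is a direct factor of $\bar{\mathfrak h}$. The complementary factor acts on $P$ and on the $E_j$ by characters. Call a weight *deep* if it is sufficiently far inside the dominant chamber of $\mathfrak r$. Let $Y(\mu)$ be the simple $\bar H$-module with highest weight $\mu$.

**5.3.1.** For deep $\mu$, the module $Y(\mu)$ is regular by 2.2.3. Suppose it is a factor of $L^M$. Then the corresponding $\mathfrak r$-isotypic summand of $L^M$ has a regular simple submodule, which forces $L=\operatorname{Ind}Y(\mu)$. So $Y(\mu)$ lies in exactly one $\mathcal Y(B)$. Denote by $\sim$ the resulting equivalence relation on deep weights. By Lemma 3.3.1, it is implied by linkage for $\bar H$.

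By Lemma 3.3.4, we have $\mu\sim\mu+\gamma$ for each weight $\gamma$ with positive multiplicity in $A_1$ or $A_2$. By 5.1.3, these weights generate $\Delta$. For $H(5)$ we use that $A_2=[E_2]-S^2(A_1)$ on characters, so that $\pm\epsilon_i-2d$ has multiplicity one in $A_2$.

Two sufficiently deep weights which are congruent modulo $\Delta$ can be joined by steps $\pm\gamma$ through deep weights. To see this, first translate both repeatedly by a fixed strictly dominant element of $\Delta$. Hence all sufficiently deep highest weights in $B_{\bar H}(\mu)+\Delta$ are equivalent. By 5.1.2, this set contains $B_H(\mu)$.

**5.3.2.** It remains to show that each block $B$ contains $\operatorname{Ind}Y(\mu)$ for arbitrarily deep $\mu$. Lift $\mathfrak r$ to $\mathfrak s$ and write $V_\nu$ for its simple modules. The $\nu$ which occur in one simple $G$-module are at uniformly bounded distance from each other. So it suffices to find arbitrarily deep $V_\nu$ in $B$.

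Let $\eta\ne0$ be a highest weight of $\mathfrak r$ in the even module $E_2$. If $V_\nu\subset L^M$, then the $M$-injective module $I(L)$ contains $V_\nu\otimes S^jE_2$ as an $\mathfrak r$-module, and hence $V_\nu\otimes V_{j\eta}$. By the Parthasarathy–Ranga Rao–Varadarajan theorem [Ku], it contains the simple module with extremal weight $\nu+jw\eta$, for all $j\ge0$ and all $w$ in the Weyl group.

Consider the set of limits of $\nu_i/r_i$, where $r_i\to\infty$ and $\nu_i$ is an extremal weight of a simple $\mathfrak r$-module occurring in $B$. By the above, it is stable under adding $\mathbb R_{\ge0}w\eta$. As $\mathfrak r$ is simple, the vectors $w\eta$ positively span its real weight space. So the set is the whole space, and $(\ast)$ follows.

### 5.4. The exceptional case

Let $\lambda$ be exceptional. All relevant simple $\bar H$-modules have the form $Y=F_j\otimes V$ with $j$ odd. They are regular, so Corollary 3.3.2 applies.

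The complex computing $H^\bullet(\mathfrak m,\operatorname{Ind}Y)$ consists of the maps
$$S^iE_1\otimes P\otimes Y\to S^{i+1}E_1\otimes Y$$
given by the action of the generic element of $\mathfrak{sl}_2$ on $F_j$. As $j$ is odd, that element has non-zero determinant, so the maps are injective. With the convention $F_{-1}=0$, we obtain
$$[H^1(M,\operatorname{Ind}Y)]=[F_{j+2}\otimes P\otimes V]+[F_{j-2}\otimes P\otimes V].$$

Set $\Delta'=\mathbb Z(\delta+\alpha)+\mathbb Z(\delta-\alpha)$. It follows that
$$B_G(\lambda)=X^+\cap\big(\sigma+B_{\bar H}(\lambda-\sigma)+\Delta'\big).$$
By induction we may replace $B_{\bar H}$ here by $S_{\bar H}$. Indeed, $\mathfrak{sl}_2$ is a direct factor of $\bar{\mathfrak h}$, the coroot $\alpha^\vee$ is constant on $S_{\bar H}(\lambda-\sigma)$, and $\delta$ is a character of $\bar H$.

For generic $\xi$ we have $\xi(\alpha^\vee)\ne0$. So $\mathfrak m^\perp=\mathfrak h$, and $\mathfrak m\cap\mathfrak g^\xi$ has weights $\delta\pm\alpha$. By (4.1) and Lemma 4.2.1, we get $\sigma+S_{\bar H}(\lambda-\sigma)+\Delta'=S_G(\lambda)$. This completes the proof of Proposition 5.0.1.

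## 6. Proof of the linkage principle

We prove Theorem 1 by induction on the total dimension of $\mathfrak g$.

### 6.1. First reductions

Consider a central extension of $G$ by a diagonalisable group. The category of $G$-modules is a union of blocks for the extension, and $S_G(\lambda)$ does not change. So we may pass to such extensions, or divide by central tori on which $\lambda$ is trivial.

We may thus assume that the largest central torus $Z$ has dimension at most one, and that $\chi=\lambda|_Z$ is non-trivial if $Z\ne1$. From now on, $Z$ acts by $\chi$ on all $G$-modules under consideration.

Suppose that $G/K$ is a non-trivial unipotent quotient. Corollary 3.1.3 gives $B_G(\lambda)=X^+\cap B_K(\lambda)$, and Lemma 4.2.1 gives $S_G(\lambda)=S_K(\lambda)$. So we assume that there is no such quotient. The case $G=Z$ is trivial.

### 6.2. The case where $\mathfrak g/\mathfrak z$ is not semisimple

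Take a non-zero abelian ideal of $\mathfrak g/\mathfrak z$. The connected centre of its centraliser is an abelian normal subgroup of $G/Z$. It is unipotent, since a torus in it would be central. So there is a connected normal subgroup $N\supset Z$ such that $N/Z$ is abelian unipotent and $\mathfrak n/\mathfrak z$ is a simple $G$-module. By 4.1.1, special ideals commute with $\mathfrak n$.

**6.2.1.** Assume that $\mathfrak n$ is abelian. All $\xi\in\lambda+\mathbb C\Phi$ have the same restriction to $\mathfrak n$. Let $\mathfrak m$ be the kernel of this restriction, and let $H\supset G_{\bar0}$ be its stabiliser. Then $\mathfrak m$ defines a non-trivial normal unipotent subgroup $M$ of $H$, and $\mathfrak h=\mathfrak m^\perp$. For $\mathfrak m'=\mathfrak m\cap\mathfrak g^\xi$ we have $\mathfrak m/\mathfrak m'\cong P^*$.

For a simple $\bar H$-module $Y$, the space $\mathfrak m$ acts on $\operatorname{gr}\operatorname{Ind}Y=\Lambda P\otimes Y$ by contraction. So $L=\operatorname{Ind}Y$ satisfies $L^M=Y$ and $(L/Y)^M=P\otimes Y$. Hence the image of $H^1(M,Y)$ in $H^1(M,L)$ is $(\mathfrak m')^*\otimes Y$.

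Moreover, $L$ is free over the exterior algebra of an odd complement of $\mathfrak m'$ in $\mathfrak m$. The Hochschild–Serre sequence for that complement gives $\dim H^1(M,L)=\dim\mathfrak m'\cdot\dim Y$. Therefore $H^1(M,L)=(\mathfrak m')^*\otimes Y$.

By Corollary 3.3.2, linkage for $G$ is $(\mathfrak m')^*$-equivalence for $\bar H$, read as linkage if $\mathfrak m'=0$. Let $K\subset\bar H$ be the kernel of $\mathfrak m'$, and let $\Delta\subset\Gamma_\lambda$ be generated by the weights of $\mathfrak m'$. These weights are characters of $KT$. Corollary 3.1.3 and induction give
$$B_G(\lambda)=X^+\cap\big(\sigma+S_{KT}(\lambda-\sigma)+\Delta\big).$$

We apply Lemma 4.2.1 to the preimage of $KT$ in $H$. The modules $P$ and $\mathfrak m/\mathfrak m'$ are purely odd. On $\mathfrak m'$ and on $\bar{\mathfrak h}/\mathfrak k$, the group $KT$ acts by characters in $\Delta$. So the module $D$ in that lemma is thin, and the condition on weights follows from (4.1). We conclude that $\sigma+S_{KT}(\lambda-\sigma)+\Delta=S_G(\lambda)$.

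**6.2.2.** Assume that $\mathfrak n$ is not abelian. The bracket is then a non-degenerate form on $\mathfrak n/\mathfrak z$ which vanishes on the even part. So $\mathfrak n=\mathfrak z\oplus V$, with $V$ purely odd.

Let $G'\supset G_{\bar0}$ be the subgroup whose odd part is the centraliser of $V$ in $\mathfrak g_{\bar1}$. Then $\mathfrak g=\mathfrak g'\oplus V$, and $G'$ acts on $V$ through $SO(V)$. After passing to a double cover, $G'$ acts on the spin module of the Clifford algebra of $V$ defined by $\chi$.

Tensoring with the spin module identifies $G$-modules with $G'$-modules. If $\dim V$ is odd, the latter carry an additional odd involution, which does not affect simple modules up to parity or their linkage. Hence $B_G(\lambda)=\sigma+B_{G'}(\lambda-\sigma)$, where $\sigma$ is the highest weight of the spin module.

The decomposition $\mathfrak g'\oplus V$ is orthogonal for $\xi([\cdot,\cdot])$, so $\mathfrak g^\xi=(\mathfrak g')^\xi$. We conclude by Lemma 4.2.1 and induction.

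### 6.3. The case where $\mathfrak g/\mathfrak z$ is semisimple

**6.3.1.** By Proposition 5.0.1, we may assume that there is an ideal $\mathfrak n/\mathfrak z=\mathfrak s$ which is a simple Lie algebra or is classical simple. It corresponds to a connected normal subgroup $N$. Let $\mathfrak g'$ be the preimage of the subalgebra $\mathfrak o$ in 2.2.2, and let $G'$ be the corresponding connected subgroup. Then $\dim\mathfrak g'<\dim\mathfrak g$.

The map $N\rtimes G'\to G$ is a central extension by a diagonalisable group of dimension at most one. We replace $G$ by $N\rtimes G'$, with maximal torus $T_N\times T'$.

As there is no unipotent quotient, $G'$ acts on $N$ through an ordinary connected group $O$, whose Lie algebra embeds in $\mathfrak{sl}_2$. If $O\ne1$, then $\mathfrak n$ has no odd vectors of weight zero. In that case the simple $N$-modules have scalar endomorphisms and are $O$-stable. After passing to a finite cover, they extend to $N\rtimes O$.

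Let $L(\lambda)$ be a summand of $F\otimes L_{G'}(\lambda')$, with $F$ a simple $N$-module. If $\mathfrak s_{\bar1}\ne0$, put $\mathfrak c=[\mathfrak n,\mathfrak n]$, so that $G_{\mathfrak c}=N\rtimes T'$. If $\mathfrak s$ is a Lie algebra, put $B_{\mathfrak c}(\lambda)=\{\lambda\}$, and note that the roots of $\mathfrak s$ are not weights of a generic $\mathfrak g^\xi$.

Apart from the roots of $\mathfrak s$, the algebras $\mathfrak g$ and $\mathfrak g'$ have the same non-zero weight spaces. Apart from $\mathfrak c$, they have the same special ideals, by 4.1.1. The $G'$-modules $F$ and $\mathfrak n$ are thin. So 4.1.3 gives
$$S_G(\lambda)=B_{\mathfrak c}(\lambda)+\big(S_{G'}(\lambda')-\lambda'\big).\tag{6.1}$$

**6.3.2.** Suppose first that $O=1$, or that all the $G'$-modules $\operatorname{Ext}^1_N(F_2,F_1)$ for the block of $F$ have only one-dimensional factors. Then
$$B_G(\lambda)=B_{\mathfrak c}(\lambda)+\big(B_{G'}(\lambda')-\lambda'\big).$$
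For $O=1$, this says that the blocks of a direct product are products of blocks. Otherwise it follows by applying Lemma 3.2.1 to $G$ and to $N\rtimes T'$. In both groups, move (2) twists by the same characters, and these twists commute with move (1). We conclude by (6.1) and induction.

**6.3.3.** In the remaining case $O$ has Lie algebra $\mathfrak{sl}_2$, with root $\beta$ say, and acts non-trivially on some $E=\operatorname{Ext}^1_N(F_2,F_1)$.

For each $F_i$ in the block of $F$, let $\mathcal C_i$ be the category of $G'$-modules $V$ such that $F_i\otimes V$ lies in the block of $L(\lambda)$. By Lemma 3.2.1, $\mathcal C_i$ is a sum of blocks, and $V\in\mathcal C_1$ if and only if $E\otimes V\in\mathcal C_2$. By adjunction, $V\in\mathcal C_2$ if and only if $E^*\otimes V\in\mathcal C_1$. So $\mathcal C_1$ is stable under tensoring with $E\otimes E^*$. The analogous equivalences for the other non-zero $\operatorname{Ext}^1$-modules transfer this stability to all $\mathcal C_i$.

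The same argument for $N\rtimes T'$ shows that $B_{\mathfrak c}(\lambda)+\mathbb Z\beta=B_{\mathfrak c}(\lambda)$. Let $K$ be the kernel of $E\otimes E^*$. The subgroup $KT$ has codimension two, so the induction hypothesis applies to it. Corollary 3.1.3 and Lemma 4.2.1 give
$$B_G(\lambda)=X^+\cap\big(S_{KT}(\lambda)+\mathbb Z\beta\big)=X^+\cap\big(S_G(\lambda)+\mathbb Z\beta\big)=X^+\cap S_G(\lambda).$$
This completes the proof of Theorem 1. ∎

## 7. Applications and examples

### 7.1. Proof of Theorem 2

If $Z\ne1$, both conditions in the theorem fail. So assume $Z=1$, which means $\mathbb C\Phi=\mathfrak t^*$. Let $\Sigma$ be the set of weights of $\mathfrak g^\xi$, for generic $\xi$.

Suppose that a component $\mathfrak c$ is of basic or queer type. Its opposite root spaces are paired non-degenerately by $\xi$, so all elements of $\Sigma$ vanish on $\mathfrak c\cap\mathfrak t$. The normal subgroup corresponding to $\mathfrak c$ has infinitely many blocks, as one sees from central characters. By Lemma 3.1.1, so does $G$. Again both conditions fail.

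We may thus assume that all components are periplectic. For each of them, the roots $2\epsilon_i$ lie in $\Sigma$ and span all its roots over $\mathbb Q$. For a small ideal with $\delta\ne0$, we have $\delta\pm\alpha\in\Sigma$. By Theorem 1, a linear function which vanishes on $\Sigma$ is constant on blocks. If it is non-zero, it is unbounded on $X^+$. Indeed, every highest weight of $G_{\bar0}$ lies at bounded distance from $X^+$. This proves one implication.

Conversely, assume that $\mathbb Z\Sigma$ has finite index in $X$. For each component, let $\lambda^{\mathfrak c}$ be the highest weight of $L_{G_{\mathfrak c}}(\lambda)$ for the Borel subalgebra used in [Co]. The differences $\lambda^{\mathfrak c}-\lambda$ lie in a finite set. Partition $X^+$ into finitely many parts, according to these differences and the class modulo $\mathbb Z\Sigma$.

If $\lambda$ and $\mu$ lie in one part, write $\mu-\lambda=\gamma+\sum_{\mathfrak c}\gamma_{\mathfrak c}$, with $\gamma\in\Gamma_\lambda$ and $\gamma_{\mathfrak c}\in\sum_i2\mathbb Z\epsilon_i$. The weight $\lambda+\gamma_{\mathfrak c}$ differs from $\mu$ by a character of $G_{\mathfrak c}$. So it is a highest weight for $G_{\mathfrak c}$, and $(\lambda+\gamma_{\mathfrak c})^{\mathfrak c}=\lambda^{\mathfrak c}+\gamma_{\mathfrak c}$.

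By [Che], dominant weights for that Borel subalgebra are linked whenever they are congruent modulo $\sum_i2\mathbb Z\epsilon_i$. Hence $\lambda+\gamma_{\mathfrak c}\in B_{\mathfrak c}(\lambda)$, and $\mu\in B_G(\lambda)$ by Theorem 1. ∎

### 7.2. Proof of Theorem 3

Here $\mathfrak z=0$, so the computation in 5.1.3 applies to every minimal ideal, with no assumption on unipotent quotients. It shows that $\Gamma_\lambda$ contains the weights of all minimal ideals. As $\mathfrak g$ acts faithfully on their sum, we have $\Gamma_\lambda=\mathbb Z\Phi$. There are no components, and every coset of $\mathbb Z\Phi$ meets $X^+$. The result follows from Theorem 1. ∎

### 7.3. Some examples

**Example 7.3.1.** The algebra $\mathfrak{pe}(2)$ has no components and one small ideal, with $\alpha=\epsilon_1-\epsilon_2$ and $\delta=\epsilon_1+\epsilon_2$. If $\lambda_1-\lambda_2$ is odd, then $\Gamma_\lambda=2\mathbb Z^2$, which gives two blocks. If it is even, then $\Gamma_\lambda=2\mathbb Z^2+\mathbb Z\delta$, which gives one. We recover the three blocks found in [Co].

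**Example 7.3.2.** Let $G_{\bar0}=T$. Then $X^+=X$, and the pairings $\lambda([\cdot,\cdot]):\mathfrak g_\alpha\times\mathfrak g_{-\alpha}\to\mathbb C$ are matrices depending linearly on $\lambda$. Assume that $[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$ is central. Then $\Gamma_\lambda$ is generated by those $\alpha$ for which this pairing has a kernel in $\mathfrak g_\alpha$. The blocks are therefore cosets of lattices which jump along determinantal varieties. For $GL(1|1)$ this is the usual distinction between typical and atypical weights.

**Example 7.3.3.** For $m\ge3$, let $G=P(m)\ltimes N$. Here $\mathfrak n$ is spanned by odd elements $x,y$ of weights $\det^{\pm1}$ and by $[x,y]$, which spans the Lie algebra of a central torus $Z$.

The blocks of $P(m)$ are labelled by the number $p$ of odd entries in $\lambda+(m-1,\dots,1,0)$, and twisting by $\det$ replaces $p$ by $m-p$. We have $\Gamma_\lambda=0$ if $\lambda|_Z\ne1$, and $\Gamma_\lambda=\mathbb Z\det$ otherwise. So $G$ has $m+1$ blocks over each non-trivial character of $Z$, and $\lfloor m/2\rfloor+1$ blocks over the trivial one.
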